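\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cI{{\cal I}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\p{\partial}
\def\ep{\varepsilon}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large \bf Lattice sums for integrated correlators of line defects}

\vskip 0.2in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The second mass derivative of the circular Wilson loop in $SU(N)$ $\cN=2^*$ gauge theory gives an integrated two-point function of $\cN=4$ Yang--Mills theory in the presence of a line defect. Dorigoni, Duan, Pavarini, Wen and Xie conjectured that this function of the coupling $\tau$ is a two-dimensional lattice sum, and found its kernel for $N=2,3$. We prove the conjecture for every $N$ and obtain the kernel from a double residue of an elementary function. We also prove, for all $N$ and $\tau$, that the same lattice sum with magnetic charges equals the correlator of the 't~Hooft line given by localization. Finally, we show that the instanton part of the correlator has an asymptotic expansion to all orders in $N^{-1/2}$, whose coefficients are finite combinations of Bessel series of Eisenstein type.
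\end{abstract}

\section{Introduction and statement of the main results}

An integrated correlator associates to a set of half-BPS operators in $\cN=4$ supersymmetric Yang--Mills theory a function of the coupling $\tau=\tau_1+i\tau_2$ in the upper half plane $\HH$. Such functions were introduced in \cite{BCPW} as derivatives of Pestun's integral \cite{Pestun} for the $\cN=2^*$ theory on the four-sphere. For four local operators their instanton contributions were evaluated in \cite{CGPWW}, and an $SL(2,\ZZ)$-invariant lattice sum was proposed in \cite{DGW}. The correlator of two local operators and a line defect was introduced in \cite{PRW}, where it was related to the scattering of gravitons from extended strings. Its integration measure was studied in \cite{BGFL,DOPW}.

For the fundamental Wilson line and the minimal 't~Hooft line of $SU(N)$, the correlators are derivatives with respect to the mass $M$ of the $\cN=2^*$ theory,
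\begin{equation}
\cI_{W,N}(\tau)=\p_M^2\log\langle \mathbb W\rangle_{M,\tau}\Big|_{M=0}
\hskip 0.7in
\cI_{T,N}(\tau)=\p_M^2\log\langle \mathbb T\rangle_{M,\tau}\Big|_{M=0}
\end{equation}
Localization expresses them as explicit integrals, which we recall in section \ref{sec:2} and take as definitions. Throughout $N\geq 2$, and we use the abbreviations,
\begin{equation}
\kappa=\sqrt{\pi/\tau_2}\hskip 0.8in L_N(\kappa)=L^1_{N-1}(-\kappa^2)
\end{equation}
where $L^1_{N-1}$ is the Laguerre polynomial.

A general line defect carries coprime electric and magnetic charges $(p,q)$. The Wilson line has charges $(1,0)$ and the 't~Hooft line has charges $(0,1)$. Dorigoni, Duan, Pavarini, Wen and Xie \cite[(1.7)]{DDPWX} conjectured that for every $N$ there is a function $\cB_N(t_1,t_2,t_3)$, independent of $\tau$, such that the correlator of this defect equals,
\begin{align}
\label{conj}
\cS_N(p,q;\tau)=\frac{N}{L_N(\kappa_{p,q})}\sum_{(n,m)\in\ZZ^2}\int_{\RR_+^3}&d^3t\;\cB_N(t_1,t_2,t_3)
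\nonumber\\
&\times\exp\Big\{-\frac{t_1}{\kappa_{p,q}^2}-\pi t_2\frac{|n\tau+m|^2}{\tau_2}-\pi^2t_3\frac{(np-mq)^2}{\kappa_{p,q}^2}\Big\}
\end{align}
where $\kappa_{p,q}^2=\pi|q\tau+p|^2/\tau_2$. A change of basis of $\ZZ^2$ shows that,
\begin{equation}
\label{cov}
\cS_N(p,q;\tau)=\cS_N(1,0;\gamma\tau)\hskip 0.6in
\gamma=\begin{pmatrix}*&*\\ q&p\end{pmatrix}\in SL(2,\ZZ)
\end{equation}
which is the transformation law required by electromagnetic duality. In \cite{PRW,DDPWX} the correlator for general charges is obtained from $\cI_{W,N}$ by this law, so that the conjecture is the identity $\cI_{W,N}(\tau)=\cS_N(1,0;\tau)$. The 't~Hooft line also has an independent localization formula \cite{GOP}, for which (\ref{conj}) makes a second prediction.

In support of the conjecture, a general construction was outlined in \cite{DDPWX} and carried out for $N=2$ and $N=3$. The prediction for the 't~Hooft line has been tested for $N=2$, numerically in \cite{DDPWX} and in perturbation theory in \cite{Dorigoni}. At large $N$ and fixed $\tau$, the function $\cI_{W,N}$ was computed through order $N^{-3/2}$ in \cite{PRW}, and coefficients computed order by order were identified with automorphic functions in \cite{DDPWX}.

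In this paper we prove both predictions of (\ref{conj}) for all $N$. To write down the kernel we introduce, for $\lambda,\mu>0$,
\begin{equation}
D_1=\theta_1\theta_2+\tfrac12\lambda(\theta_1+\theta_2)\hskip 0.7in
D_2=\mu\,\theta_1\theta_2+\tfrac12(\theta_1+\theta_2)
\end{equation}
as well as the double residue,
\begin{equation}
\label{U}
U_N(\lambda,\mu)=\Res_{\theta_2=1}\Res_{\theta_1=1}\;
\prod_{i=1}^2\Big(\frac{1+\theta_i}{1-\theta_i}\Big)^{N}
\frac{\theta_2}{(D_1D_2)^{3/2}}
\exp\Big\{\frac{\kappa^2(\lambda+2\theta_2)}{4D_1}+\frac{\kappa^2\theta_1\theta_2}{4D_2}\Big\}
\end{equation}
In terms of $U_N$ we set,
\begin{align}
\label{CN}
\cC_N(\lambda,\mu)&=\frac{\kappa^2e^{-\kappa^2/2}}{8N}\Big(U_N(\mu,\lambda)-U_N(\lambda,\mu)\Big)
\\
\label{Bt}
\tilde\cB_N(\kappa;t_2,t_3)&=t_2^{-3/2}\,(\mu\p_\mu-\lambda\p_\lambda)\,\cC_N(\lambda,\mu)\Big|_{\lambda=1/t_2,\ \mu=t_2+t_3}
\end{align}
Our results are the following three Theorems.

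\begin{thm}\label{t1}
Let $x_2=(1+t_2)^{-1}$, $x_3=(1+t_2+t_3)^{-1}$ and $\eta=x_2-x_3$.
\begin{description}
\item (a) There are polynomials $p_{N,j}\in\QQ[x_2,x_3]$ such that,
\begin{equation}
\label{Bform}
\tilde\cB_N(\kappa;t_2,t_3)=(x_2x_3)^{3/2}\,e^{-\kappa^2\eta/4}\sum_{j=0}^{2N-1}\kappa^{2j+2}\,p_{N,j}(x_2,x_3)
\end{equation}
\item (b) For all $N$ and all $\tau\in\HH$ we have $\cI_{W,N}(\tau)=\cS_N(1,0;\tau)$, with the kernel,
\begin{equation}
\label{BN}
\cB_N(t_1,t_2,t_3)=(x_2x_3)^{3/2}\sum_{j=0}^{2N-1}p_{N,j}(x_2,x_3)\Big(\frac{4t_1}{\eta}\Big)^{j/2}J_j\big(\sqrt{\eta t_1}\,\big)
\end{equation}
where $J_j$ is the Bessel function. The sum and integral in (\ref{conj}) converge absolutely.
\item (c) The kernel obeys the two identities stated in \cite[(8), (9)]{Dorigoni},
\begin{gather}
\tilde\cB_N(\kappa;t_2,t_3)=\big(t_2(t_2+t_3)\big)^{-3/2}\,
\tilde\cB_N\Big(\kappa;\frac1{t_2+t_3},\frac{t_3}{t_2(t_2+t_3)}\Big)
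\nonumber\\
\int_{\RR_+^2}dt_2\,dt_3\;t_2^{-1/2}\,\tilde\cB_N(\kappa;t_2,t_3)=0
\end{gather}
\end{description}
\end{thm}

\begin{thm}\label{t2}
For all $N$ and all $\tau\in\HH$, the 't~Hooft line correlator (\ref{IT}) satisfies,
\begin{equation}
\cI_{T,N}(\tau)=\cI_{W,N}(-1/\tau)=\cS_N(0,1;\tau)
\end{equation}
\end{thm}

For integers $r$ and $\ell\geq1$ we define the Bessel series,
\begin{equation}
\cF_{r,\ell}(\tau)=\sum_{u,v=1}^\infty\frac{\cos(2\pi uv\tau_1)}{(\pi\tau_2v^2)^\ell}\Big(\frac uv\Big)^{r}K_r(2\pi uv\tau_2)
\end{equation}
Up to a constant factor, this is the sum of the non-constant Fourier modes of the lattice sum $\tau_2^{r-\ell}\sum_{n\neq0}\sum_m n^{-2\ell}|n\tau+m|^{-2r-1}$, continued analytically in $r$.

\begin{thm}\label{t3}
For fixed $\tau$ and $N\to\infty$ there is an asymptotic expansion to all orders,
\begin{equation}
\cI_{W,N}(\tau)-\int_0^1d\tau_1\,\cI_{W,N}(\tau)\ \sim\ \sum_{j=2}^\infty N^{-j/2}\,\cI_j(\tau)
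\end{equation}
Each $\cI_j$ is a finite linear combination of the $\cF_{r,\ell}$ with coefficients in $\QQ[\kappa,\kappa^{-1}]$. The first one is $\cI_2=-6\,\cF_{-2,1}$.
\end{thm}

The value of $\cI_2$ reproduces the instanton series at order $1/N$ found by topological recursion in \cite[(2.1)]{PRW}. We make no claim about the large $N$ expansion of the constant Fourier mode.

\section{Integrated correlators of line defects}
\label{sec:2}

We first recall the localization formulas, and then write their second mass derivative as a sum over pairs of eigenvalues. We integrate over $a\in\RR^N$, as is appropriate for $U(N)$. The trace of $a$ decouples and contributes a factor independent of $M$, so that the correlators are those of $SU(N)$.

\subsection{The localization formulas}

Let $a_{jk}=a_j-a_k$, and let $(\chi,\psi)=\int_{\RR^N}da\,\chi\psi$ be the bilinear pairing. We set,
\begin{equation}
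\Delta(a)=\prod_{j<k}a_{jk}\hskip 0.5in
\Psi_\tau(a)=\Delta(a)\,e^{\pi i\tau\sum_ja_j^2}\hskip 0.5in
W(a)=\frac1N\sum_{j=1}^Ne^{2\pi a_j}
\end{equation}
and write $\langle\,\cdot\,\rangle$ for the normalized average with weight $|\Psi_\tau|^2$. By \cite{DG},
\begin{equation}
\label{Wvev}
N\langle W\rangle=e^{\kappa^2/2}L_N(\kappa)
\end{equation}
At mass $M$ the weight becomes $|\Psi_\tau Z_{\rm pert}^{1/2}Z_{\rm inst}|^2$, see \cite{Pestun,OP}. Up to a factor independent of $a$,
\begin{equation}
Z_{\rm pert}=\prod_{j\neq k}\frac{H(a_{jk})}{H(a_{jk}+M)}\hskip 0.7in
H(z)=\prod_{n=1}^\infty\Big(1+\frac{z^2}{n^2}\Big)^ne^{-z^2/n}
\end{equation}
The coefficients of $Z_{\rm inst}=\sum_{k\geq 0}e^{2\pi ik\tau}Z_k$ are sums over $N$-tuples $Y$ of Young diagrams with $k$ boxes in total \cite{Nekrasov},
\begin{gather}
\label{Nek}
Z_k=\sum_{Y}\prod_{l,j=1}^N\prod_{s\in Y_l}\frac{(w-\ep_1)(w-\ep_2)+\nu}{w\,(w-\ep_1-\ep_2)}
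\\
w=ia_{lj}-\ep_1\,{\rm leg}_{Y_j}(s)+\ep_2\big({\rm arm}_{Y_l}(s)+1\big)
\hskip 0.5in \nu=M^2+\tfrac14(\ep_1-\ep_2)^2
\nonumber
\end{gather}
Individual terms may be singular at $\ep_1=\ep_2$, but their sum is regular there for generic $a$. The round sphere corresponds to its value at $\ep_1=\ep_2=1$.

Both factors are even in $M$ and equal $1$ at $M=0$. Following \cite[(2.8)--(2.10)]{PRW}, mass derivatives are taken under the integral and separately for each instanton number. Thus, in terms of,
\begin{equation}
\Phi_\tau(a)=\frac12\,\p_M^2Z_{\rm pert}\Big|_{M=0}+\sum_{k=1}^\infty e^{2\pi ik\tau}\,\p_M^2Z_k\Big|_{M=0}
\end{equation}
the Wilson line correlator is defined by,
\begin{equation}
\label{IW}
\cI_{W,N}(\tau)=\frac{\langle W\;2\,\Re\Phi_\tau\rangle}{\langle W\rangle}-\langle2\,\Re\Phi_\tau\rangle
\end{equation}

The charge of the minimal 't~Hooft line is minuscule, so that the formula of \cite{GOP} has no bubbling terms. It is a sum over the unit vectors $e_l$. In the term $l$ the weight is evaluated at $a-\frac i2e_l$, and is multiplied by the equatorial determinant,
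\begin{equation}
\prod_{j\neq l}\frac{\sqrt{\cosh\pi(a_{lj}+M)\,\cosh\pi(a_{lj}-M)}}{\cosh\pi a_{lj}}
\end{equation}
For $N=2$ this is the formula used in \cite{Dorigoni}. Accordingly we define,
\begin{equation}
\label{IT}
\cI_{T,N}(\tau)=\frac1{\cN}\sum_{l=1}^N\int_{\RR^N}da\,\big|\Psi_\tau(a-\tfrac i2e_l)\big|^2
\Big(2\,\Re\Phi_\tau(a-\tfrac i2e_l)+\sum_{j\neq l}\frac{\pi^2}{\cosh^2\pi a_{lj}}\Big)-\langle2\,\Re\Phi_\tau\rangle
\end{equation}
with the normalization $\cN=\sum_l\int da\,|\Psi_\tau(a-\frac i2e_l)|^2$.

\subsection{Reduction to pairs of eigenvalues}

For $u,v\geq0$, not both zero, we introduce,
\begin{equation}
\label{g}
g(u,v;a)=\sum_{j<k}\frac{2(u-v)}{a_{jk}^2+(u+v)^2}\,\frac{P_{jk}(a_{jk}^2+4uv)}{P_{jk}(a_{jk}^2)}
\hskip 0.35in
P_{jk}(z)=\prod_{l\neq j,k}\Big(\big(\tfrac{a_j+a_k}2-a_l\big)^2-\frac z4\Big)
\end{equation}
This function is antisymmetric in $u,v$, symmetric in the $a_j$, and homogeneous of degree $-1$ in $(u,v,a)$. The polynomial $P_{jk}(a_{jk}^2)=\prod_{l\neq j,k} a_{jl}a_{kl}$ divides $\Delta$, and $\Delta$ divides every antisymmetric polynomial. It follows that,
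\begin{equation}
\label{gpoly}
g(u,v;a)\prod_{j<k}\big(a_{jk}^2+(u+v)^2\big)\quad\hbox{is a polynomial in }u,v,a.
\end{equation}

\begin{lem}\label{l1}
For $u,v>0$ we have $g=(u^{-1}-v^{-1})(R-N)$, where,
\begin{equation}
R(u,v;a)=\sum_{l=1}^N\prod_{j\neq l}\frac{(ia_{lj}+u)(ia_{lj}+v)}{ia_{lj}\,(ia_{lj}+u+v)}
\end{equation}
\end{lem}

{\it Proof:} Consider $Q=\Delta\cdot\big(R-N+uv\,g/(u-v)\big)$ as a function of $a$. It is rational and antisymmetric, with at most simple poles on the hyperplanes $ia_{jk}=-(u+v)$. On such a hyperplane $a_{jk}^2+4uv=-(u-v)^2$, and therefore,
\begin{equation}
\frac{P_{jk}(a_{jk}^2+4uv)}{P_{jk}(a_{jk}^2)}=\prod_{l\neq j,k}\frac{(ia_{jl}+u)(ia_{jl}+v)}{ia_{jl}\,(ia_{jl}+u+v)}
\end{equation}
The residues in $ia_{jk}$ of $R$ and of $-uv\,g/(u-v)$ are both equal to $-uv/(u+v)$ times this product. Hence $Q$ is a polynomial. Since $R-N$ and $g$ are $O(|a|^{-2})$ along generic rays, the degree of $Q$ is less than that of $\Delta$. By antisymmetry $Q=0$.

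\begin{prop}\label{p1}
Let $\cD=u\p_u-v\p_v$. Up to a term independent of $a$,
\begin{equation}
\label{Phi}
\Phi_\tau(a)=\sum_{u=1}^\infty\Big(\cD g(u,0;a)+\frac{N(N-1)}u\Big)+\sum_{u,v=1}^\infty e^{2\pi iuv\tau}\,\cD g(u,v;a)
\end{equation}
This function is holomorphic in $\tau\in\HH$ and in $a$ near the strip $|\Im a_{jk}|\leq\frac12$. It has polynomial growth in that strip, locally uniformly in $\tau$.
\end{prop}

The instanton part of (\ref{Phi}), written in terms of $R$, is a residue form of the result of \cite{CGPWW}, where the role of rectangular diagrams was discovered. We include a short derivation.

\medskip
{\it Proof:} The first sum equals $-\sum_{j<k}(\log H)''(a_{jk})$, because,
\begin{equation}
\cD g(u,0;a)=\sum_{j<k}\frac{2u(a_{jk}^2-u^2)}{(a_{jk}^2+u^2)^2}
\end{equation}
This is the contribution of $Z_{\rm pert}$.

Next, $Z_k$ is a polynomial in $\nu$, and we compute its linear term for irrational $\ep_1/\ep_2$. A box with vanishing arm and leg contributes the factor $-\nu/(\ep_1\ep_2)$ for $j=l$. Only tuples with one such box contribute, so one diagram $Y_l$ is a rectangle, say with $u$ rows and $v$ columns, and the others are empty. The remaining factors are evaluated at $\nu=0$, where they telescope. For $j=l$, with $[b,c]=b\ep_2-c\ep_1$, we find,
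\begin{equation}
-\frac{\nu}{\ep_1\ep_2}\prod_{\substack{0\leq b<v,\ 0\leq c<u\\ (b,c)\neq(0,0)}}\frac{[b,c]\,[b+1,c+1]}{[b+1,c]\,[b,c+1]}
=\frac\nu{\ep_1-\ep_2}\Big(\frac1{u\ep_1}-\frac1{v\ep_2}\Big)
\end{equation}
For $j\neq l$, $w$ takes the values $ia_{lj}+c\ep_1+b\ep_2$ with $1\leq c\leq u$ and $1\leq b\leq v$. The product is the factor $(l,j)$ of $R(u\ep_1,v\ep_2;a)$. By Lemma \ref{l1} the coefficient of $\nu$ in $Z_k$ is therefore,
\begin{equation}
\frac1{\ep_1-\ep_2}\sum_{uv=k}g(u\ep_1,v\ep_2;a)-\frac N{\ep_1\ep_2}\sum_{u|k}\frac1u
\end{equation}
We set $\ep_1=1/\ep_2=e^t$. The first sum vanishes at $t=0$ by antisymmetry, so the first term tends to $\frac12\sum_{uv=k}\cD g(u,v;a)$. Since $\nu=M^2$ at $t=0$, this proves (\ref{Phi}).

In the strip we have $|a_{jk}^2+(u+v)^2|\geq\frac34(u+v)^2$. The terms of the first sum in (\ref{Phi}) are then $O((1+|a|)^4u^{-3})$, and by (\ref{gpoly}) $\cD g$ is bounded by a polynomial in $u,v,|a|$. Similar bounds hold in a slightly wider strip, which proves the remaining assertions.

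\section{Laplace-transform representation of the instanton sectors}
\label{sec:3}

In this section we show that all the terms in (\ref{Phi}), perturbative or not, are Laplace transforms of a single function. The argument applies to any insertion with vanishing expectation value, and we shall need this generality in section \ref{sec:5}.

\subsection{Two-body kernels}

We use the coordinates $a_1=A+r/2$, $a_2=A-r/2$ and $a'=(a_3,\dots,a_N)$. To antisymmetric Schwartz functions $\chi,\psi$ on $\RR^N$ we associate,
\begin{align}
F(r,r')&=\binom N2\int dA\,da'\;\chi(A,r,a')\,\psi(A,r',a')
\nonumber\\
C(\lambda,\mu)&=2\pi\int_{\RR^2}dx\,dy\;xy\,F(x-y,x+y)\,e^{-\pi(\lambda x^2+\mu y^2)}
\label{FCE}\\
E(\lambda,\mu)&=2(\mu\p_\mu-\lambda\p_\lambda)\,C(\lambda,\mu)
\nonumber
\end{align}
In the integral for $C$ we may replace $F(x-y,x+y)$ by,
\begin{equation}
f(x,y)=\tfrac12\big(F(x-y,x+y)-F(x+y,x-y)\big)
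\end{equation}
Since $F$ is odd in each argument, the Schwartz function $f$ is odd in $x$, odd in $y$, and antisymmetric under $x\leftrightarrow y$. Thus $C$ is antisymmetric and $E$ is symmetric. Moreover $f/(xy)$ is bounded and rapidly decreasing, which gives, for $\lambda,\mu\geq0$,
\begin{equation}
\label{bound}
|C(\lambda,\mu)|+|E(\lambda,\mu)|\leq{\rm const}\,(1+\lambda)^{-3/2}(1+\mu)^{-3/2}
\end{equation}

\begin{prop}\label{p2}
Let $\psi=\Psi_{i\tau_2}$ and suppose that $(\chi,\psi)=0$. For $u,v\geq0$, not both zero,
\begin{equation}
\label{Lap}
e^{-2\pi\tau_2uv}\big(\chi,\,g(u,v;\cdot)\,\psi\big)=\int_{\lambda\mu>\tau_2^2}d\lambda\,d\mu\;C(\lambda,\mu)\,e^{-\pi(\lambda u^2+\mu v^2)}
\end{equation}
Here and below $\lambda$ and $\mu$ range over positive values.
\end{prop}

\subsection{Proof of Proposition \ref{p2}}

By (\ref{gpoly}) and (\ref{bound}) both sides are continuous in $u,v$, so we may take $u,v>0$. They are also continuous in $\chi$ for the Schwartz topology. Truncating the Hermite expansion of $\chi$ by total degree preserves antisymmetry and the condition $(\chi,\psi)=0$. We may therefore assume that $\chi$ is a polynomial times $e^{-\pi\tau_2|a|^2}$.

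All pairs $j<k$ in (\ref{g}) contribute equally to (\ref{Lap}). The dependence of $\psi$ on $r$ is through the factor $rP_{12}(r^2)e^{-\pi\tau_2r^2/2}$. Hence the left side of (\ref{Lap}) equals,
\begin{equation}
\cK_F(u,v)=2(u-v)\int_\RR dr\,\frac{r\,F(r,r')}{r'\,\big(r^2+(u+v)^2\big)}\hskip 0.6in r'=\sqrt{r^2+4uv}
\end{equation}
The function $F$ is a finite linear combination of derivatives with respect to $\alpha$ and $\beta$, taken at $\alpha=\beta=\tau_2$, of,
\begin{equation}
F_0(r,r')=rr'\,e^{-\pi(\alpha r^2+\beta r'^2)/2}
\end{equation}

\subsubsection{The Gaussian case}

Let $\gamma=(\alpha+\beta)/2$. We exponentiate the denominator with a Schwinger parameter $s$ and integrate over $r$, to find,
\begin{equation}
\label{KJ}
\cK_{F_0}=-\frac1{2\pi}\frac{\p J}{\p\beta}\bigg|_{\gamma}
\hskip 0.5in
J=\Big(\frac1v-\frac1u\Big)\int_0^\infty\frac{ds}{(\gamma+s)^{3/2}}\,e^{-\pi s(u^2+v^2)-2\pi(\beta+s)uv}
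\end{equation}
where the derivative is taken at fixed $\gamma$. In the term proportional to $1/v$ we insert,
\begin{equation}
\frac1v\,e^{-2\pi(\beta+s)uv}=\int_0^\infty\frac{dz}{\sqrt z}\,e^{-\pi zv^2-\pi(\beta+s)^2u^2/z}
\end{equation}
and change variables to $\lambda=s+(\beta+s)^2/z$ and $\mu=s+z$. This maps the quadrant $s,z>0$ bijectively onto the region $\lambda\mu>\beta^2$. With $\Sigma=\lambda+\mu+2\beta$, the inverse map and the measure are,
\begin{equation}
s=\frac{\lambda\mu-\beta^2}\Sigma\hskip 0.5in z=\frac{(\mu+\beta)^2}\Sigma\hskip 0.5in
\frac{ds\,dz}{\sqrt z}=\frac{\mu+\beta}{\Sigma^{3/2}}\,d\lambda\,d\mu
\end{equation}
The term proportional to $1/u$ follows by symmetry, and we obtain,
\begin{equation}
J=\int_0^\infty d\lambda\int_{\beta^2/\lambda}^\infty d\mu\;\frac{\mu-\lambda}{D^{3/2}}\,e^{-\pi(\lambda u^2+\mu v^2)}
\hskip 0.5in D=(\lambda+\gamma)(\mu+\gamma)-(\gamma-\beta)^2
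\end{equation}
Note that $D\geq\alpha\beta>0$. The derivative in (\ref{KJ}) produces a boundary term on $\lambda\mu=\beta^2$, and an integral over $\lambda\mu>\beta^2$ with density,
\begin{equation}
\label{dens}
\frac3{2\pi}\,(\gamma-\beta)(\mu-\lambda)\,D^{-5/2}
\end{equation}
On the other hand, the function $C$ associated to $F_0$ by (\ref{FCE}) is,
\begin{equation}
2\pi\int_{\RR^2}dx\,dy\;xy\,(x^2-y^2)\,e^{-\pi[(\lambda+\gamma)x^2+(\mu+\gamma)y^2-2(\gamma-\beta)xy]}
\end{equation}
The integral of the exponential alone is $D^{-1/2}$. Differentiating it shows that this expression also equals (\ref{dens}).

\subsubsection{Vanishing of the boundary terms}

Taking derivatives in $\alpha$ and $\beta$, we conclude that for our function $F$,
\begin{equation}
\label{bdry}
\cK_F(u,v)-\int_{\lambda\mu>\tau_2^2}d\lambda\,d\mu\;C\,e^{-\pi(\lambda u^2+\mu v^2)}
=\sum_{j=0}^{j_0}v^{2j}\int_0^\infty d\lambda\;b_j(\lambda)\,e^{-\pi(\lambda u^2+\tau_2^2v^2/\lambda)}
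\end{equation}
where the $b_j$ are continuous and bounded by powers of $\lambda+\lambda^{-1}$. We set $(u,v)=(\rho,\rho v_0)$, multiply by $e^{2\pi\tau_2uv}$, and let $\rho\to\infty$.

By homogeneity, (\ref{gpoly}) and dominated convergence, the first term on the left becomes,
\begin{equation}
\rho^{-1}\big(\chi,\,g(1,v_0;\cdot/\rho)\,\psi\big)=\rho^{-1}g(1,v_0;0)\,(\chi,\psi)+o(\rho^{-1})=o(\rho^{-1})
\end{equation}
This is where the hypothesis $(\chi,\psi)=0$ is used. In the second term we bound $C$ by a constant, integrate over $\mu$, and apply Laplace's method in $\lambda$. The result is $O(\rho^{-3})$. Again by Laplace's method, the term $j$ on the right becomes $\rho^{2j-1}\big(c_j\,b_j(\tau_2v_0)+o(1)\big)$ with $c_j>0$. Hence $b_{j_0}(\tau_2v_0)=0$ for every $v_0>0$. By descending induction all the $b_j$ vanish, and Proposition \ref{p2} follows.

\subsection{The action of $\cD$}

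The operator $\cD$ generates the flow $(u,v)\to(e^tu,e^{-t}v)$, which preserves $uv$. On the right side of (\ref{Lap}) this flow is compensated by $(\lambda,\mu)\to(e^{-2t}\lambda,e^{2t}\mu)$, which preserves the domain and the measure. Differentiating at $t=0$ gives,
\begin{equation}
\label{LapE}
e^{-2\pi\tau_2uv}\big(\chi,\,\cD g(u,v;\cdot)\,\psi\big)=\int_{\lambda\mu>\tau_2^2}d\lambda\,d\mu\;E(\lambda,\mu)\,e^{-\pi(\lambda u^2+\mu v^2)}
\end{equation}
The same change of variables in the integral of $C$ alone gives,
\begin{equation}
\label{zero}
\int_{\lambda\mu>\tau_2^2}d\lambda\,d\mu\;E(\lambda,\mu)=0
\end{equation}
Let $\vartheta(\lambda)=\sum_{n\in\ZZ}e^{-\pi\lambda n^2}\leq1+\lambda^{-1/2}$. By (\ref{bound}), $E(\lambda,\mu)\vartheta(\lambda)\vartheta(\mu)$ is absolutely integrable on the whole quadrant. This justifies the exchanges of lattice sums and integrals below.

\section{The Wilson line}
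\label{sec:4}

We apply the preceding section to,
\begin{equation}
\label{chiW}
\psi=\Psi_{i\tau_2}\hskip 0.8in\chi=\Big(\frac W{\langle W\rangle}-1\Big)\frac\psi{(\psi,\psi)}
\end{equation}
Then $(\chi,\psi)=0$ and $\cI_{W,N}(\tau)=2\,\Re(\chi,\Phi_\tau\psi)$. The terms of (\ref{Phi}) which are independent of $a$ drop out. Using (\ref{LapE}), (\ref{zero}) and the symmetry of $E$, we obtain the Fourier series,
\begin{equation}
\label{Four}
\cI_{W,N}(\tau)=\frac12\sum_{u,v\in\ZZ}e^{2\pi iuv\tau_1}\int_{\lambda\mu>\tau_2^2}d\lambda\,d\mu\;E(\lambda,\mu)\,e^{-\pi(\lambda u^2+\mu v^2)}
\end{equation}
The derivation of (\ref{Four}) is unchanged if $W$ is the character of any other representation. We now evaluate $C$ for the fundamental representation.

\subsection{Evaluating the kernel}

\begin{lem}\label{l2}
For the pair (\ref{chiW}) we have $C(\tau_2\lambda,\tau_2\mu)=\tau_2^{-3/2}\,N\,\cC_N(\lambda,\mu)/L_N(\kappa)$.
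\end{lem}

{\it Proof:} In the variables $\xi=\sqrt{2\pi\tau_2}\,a$, the normalized function $\psi$ is the Slater determinant of the orthonormal Hermite functions $\phi_0,\dots,\phi_{N-1}$. Let $\Pi_N(\xi,\xi')=\sum_{n<N}\phi_n(\xi)\phi_n(\xi')$. The integral over $a'$ of two such determinants, multiplied by $\binom N2$, equals $\frac12\det\Pi_N(\xi_i,\xi_j')$ with $i,j\in\{1,2\}$. After rescaling $x$ and $y$ by $\sqrt{\pi\tau_2}$ the arguments are,
\begin{equation}
\xi_{1,2}=\frac{X\pm(x-y)}{\sqrt2}\hskip 0.8in\xi'_{1,2}=\frac{X\pm(x+y)}{\sqrt2}
\end{equation}
The insertion enters $f$ only through $W(\xi)-W(\xi')=-\frac4Ne^{\kappa X}\sinh\kappa x\,\sinh\kappa y$, which does not depend on $a'$. The two terms of the determinant are exchanged by $x\leftrightarrow y$. Hence,
\begin{gather}
\label{CV}
C(\tau_2\lambda,\tau_2\mu)=\frac{2\,\tau_2^{-3/2}}{\sqrt\pi\,N\langle W\rangle}\Big(V(\mu,\lambda)-V(\lambda,\mu)\Big)
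\\
V(\lambda,\mu)=\int_{\RR^3}dX\,dx\,dy\;e^{\kappa X-\lambda x^2-\mu y^2}\,xy\,\sinh\kappa x\,\sinh\kappa y\;\Pi_N(\xi_1,\xi_1')\,\Pi_N(\xi_2,\xi_2')
\nonumber
\end{gather}
The product of the two kernels is even in $x$, so $\sinh\kappa x$ may be replaced by $e^{\kappa x}$. By Mehler's formula, $\Pi_N(\xi,\xi')$ is the coefficient of $z^{N-1}$ in,
\begin{equation}
\frac1{(1-z)\sqrt{\pi(1-z^2)}}\exp\Big\{-\frac\theta4(\xi+\xi')^2-\frac1{4\theta}(\xi-\xi')^2\Big\}
\hskip 0.5in\theta=\frac{1-z}{1+z}
\end{equation}
We use this for both kernels, with parameters $z_1,z_2$ near zero, and set,
\begin{equation}
\label{sh}
\sigma=\tfrac12(\theta_1+\theta_2)\hskip 0.4in h=\theta_1\theta_2/\sigma\hskip 0.4in
D_1=\sigma(\lambda+h)\hskip 0.4in D_2=\sigma(1+\mu h)
\end{equation}
The two exponents add up to $-\frac12\theta_1(X+x)^2-\frac12\theta_2(X-x)^2-y^2/h$. The successive Gaussian integrals over $X$, $x$ and $y$ give the three factors,
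\begin{equation}
\label{three}
\sqrt{\frac\pi\sigma}\,e^{\frac{\kappa^2}{4\sigma}}\ \cdot\
\frac{\sqrt\pi\,\kappa\,\theta_2}{2\sigma(\lambda+h)^{3/2}}\,e^{\frac{\kappa^2\theta_2^2}{4\sigma^2(\lambda+h)}}\ \cdot\
\frac{\sqrt\pi\,\kappa\,h^{3/2}}{2(1+\mu h)^{3/2}}\,e^{\frac{\kappa^2h}{4(1+\mu h)}}
\end{equation}
The total exponent is that of (\ref{U}). Including the Mehler prefactors, the factor in front of the exponential is $\frac14\sqrt\pi\,\kappa^2\theta_2(D_1D_2)^{-3/2}\prod_i(1+z_i)^{-2}$. Since $dz/(1+z)^2=-d\theta/2$ and $1/z=(1+\theta)/(1-\theta)$, extracting the coefficient of $(z_1z_2)^{N-1}$ gives $V=\frac1{16}\sqrt\pi\,\kappa^2U_N$. The Lemma now follows from (\ref{CV}) and (\ref{Wvev}).

\subsection{Proof of Theorem \ref{t1}}

To prove part (a), we note that the residue (\ref{U}) involves at most $2N-2$ derivatives at $\theta_1=\theta_2=1$. The Taylor coefficients at this point of $D_1/(1+\lambda)$, of $(\lambda+2\theta_2)/(1+\lambda)$ and of $D_2/(1+\mu)$ are polynomials over $\QQ$ in $1/(1+\lambda)=1-x_2$ and $1/(1+\mu)=x_3$. The first and third have constant term $1$, and the exponent takes the value $\kappa^2(2-\eta)/4$. The operator $\mu\p_\mu-\lambda\p_\lambda$ preserves the ring $\QQ[x_2,x_3]$ and brings down at most one more factor $\kappa^2$. As $t_2^{-3/2}(1+\lambda)^{-3/2}=x_2^{3/2}$, this gives (\ref{Bform}).

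To prove part (b), we combine (\ref{Four}) with Lemma \ref{l2},
\begin{equation}
\label{Four2}
\cI_{W,N}(\tau)=\frac{N\sqrt{\tau_2}}{L_N(\kappa)}\sum_{u,v\in\ZZ}e^{2\pi iuv\tau_1}\int_{\lambda\mu>1}d\lambda\,d\mu\;e^{-\pi\tau_2(\lambda u^2+\mu v^2)}\,(\mu\p_\mu-\lambda\p_\lambda)\,\cC_N
\end{equation}
We now resum over $u$ only, and write $v=n$. This is the usual passage between a lattice sum and its Fourier series, see for instance \cite{DD,DGW,DDPWX}. Poisson's formula reads,
\begin{equation}
\sum_{u\in\ZZ}e^{2\pi iun\tau_1-\pi\tau_2\lambda u^2}=\frac1{\sqrt{\tau_2\lambda}}\sum_{m\in\ZZ}e^{-\pi(m+n\tau_1)^2/(\tau_2\lambda)}
\end{equation}
In the variables $t_2=1/\lambda$ and $t_3=\mu-1/\lambda$, the region $\lambda\mu>1$ is the positive quadrant, and,
\begin{equation}
\cI_{W,N}(\tau)=\frac N{L_N(\kappa)}\sum_{(n,m)\in\ZZ^2}\int_{\RR_+^2}dt_2\,dt_3\;\tilde\cB_N(\kappa;t_2,t_3)\,e^{-\pi t_2|n\tau+m|^2/\tau_2-\pi t_3\tau_2n^2}
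\end{equation}
It remains to insert (\ref{Bform}) together with the Laplace transform,
\begin{equation}
\kappa^{2j+2}e^{-\kappa^2\eta/4}=\int_0^\infty dt_1\,e^{-t_1/\kappa^2}\Big(\frac{4t_1}\eta\Big)^{j/2}J_j\big(\sqrt{\eta t_1}\,\big)
\end{equation}
Since $|J_j(x)|\leq(x/2)^j/j!$, the kernel (\ref{BN}) is bounded by $(x_2x_3)^{3/2}$ times a polynomial in $t_1$. The lattice sum of the exponentials is $O\big((1+t_2^{-1/2})(1+t_3^{-1/2})\big)$ for $t_2\leq 1$, and is $O(1)$ for $t_2\geq1$. Absolute convergence follows.

The two identities of part (c) are the symmetry of $E$ and equation (\ref{zero}), written in the variables $t_2,t_3$.

\subsection{The example of $SU(2)$}

For $N=2$ the determinant in the proof of Lemma \ref{l2} is $2\phi_0(X)^2\phi_1(x-y)\phi_1(x+y)$, and the integrals give,
\begin{equation}
\cC_2(\lambda,\mu)=\frac{\kappa^2(\lambda-\mu)\big(6+\kappa^2(1-\eta)\big)}{4\,(1+\lambda)^{5/2}(1+\mu)^{5/2}}\,e^{-\kappa^2\eta/4}
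\hskip 0.5in\eta=\frac{\lambda\mu-1}{(1+\lambda)(1+\mu)}
\end{equation}
Thus $\tilde\cB_2$ equals $(x_2x_3)^{11/2}e^{-\kappa^2\eta/4}$ times a polynomial in $t_2,t_3,\kappa^2$ which is cubic in $\kappa^2$. This is the form of the $SU(2)$ kernel of \cite{DDPWX}, as quoted in \cite[(23)]{Dorigoni}.

\section{The 't~Hooft line}
\label{sec:5}

Wilson and 't~Hooft lines act on functions of $a$ by multiplication and by shifts, and duality is expected to exchange these operators \cite{DGOT,GOP}. At $M=0$ the exchange is effected by the Fourier transform. We shall compute the failure of $\Phi_\tau$ to commute with this transform, and show that it cancels the contribution of the equator.

\subsection{The Fourier transform at second order in the mass}

Let $\hat\psi(a)=\int db\,\psi(b)e^{-2\pi ia\cdot b}$ and $\check\chi(a)=\hat\chi(-a)$, so that $(\check\chi,\hat\psi)=(\chi,\psi)$. The transform $\hat\Psi_\tau$ is a Gaussian times an antisymmetric polynomial of the same degree as $\Delta$. It is therefore a non-zero multiple of $\Psi_{-1/\tau}$.

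\begin{lem}\label{l3}
Let $\tau\in\HH$ and $\psi=\Psi_\tau$. For every antisymmetric Schwartz function $\chi$ with $(\chi,\psi)=0$,
\begin{equation}
\label{defect}
(\chi,\Phi_\tau\psi)-(\check\chi,\Phi_{-1/\tau}\hat\psi)=\pi^2\int_{\RR^2}dx\,dy\;f(x,y)\,\frac{x\,\coth\pi y}{\sinh^2\pi x}
\end{equation}
\end{lem}

{\it Proof:} Suppose first that $\tau=i\tau_2$. By (\ref{Phi}), (\ref{LapE}) and (\ref{zero}),
\begin{equation}
\label{half}
(\chi,\Phi_\tau\psi)=\frac14\int_{\lambda\mu>\tau_2^2}d\lambda\,d\mu\;E(\lambda,\mu)\,\vartheta(\lambda)\,\vartheta(\mu)
\end{equation}
Denote by $\hat F,\hat C,\hat E$ the functions (\ref{FCE}) for the pair $\check\chi,\hat\psi$. Plancherel's theorem in $A$ and $a'$ gives,
\begin{equation}
\hat F(x-y,x+y)=\int_{\RR^2}dx'dy'\;e^{-2\pi i(xy'+yx')}\,F(x'-y',x'+y')
\end{equation}
The Fourier transform of $xe^{-\pi\lambda x^2}$ is $-i\lambda^{-3/2}xe^{-\pi x^2/\lambda}$, so that,
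\begin{equation}
\hat C(\lambda,\mu)=-(\lambda\mu)^{-3/2}\,C(\mu^{-1},\lambda^{-1})\hskip 0.5in
\hat E(\lambda,\mu)=-(\lambda\mu)^{-3/2}\,E(\mu^{-1},\lambda^{-1})
\end{equation}
We apply (\ref{half}) to the transformed pair at coupling $-1/\tau=i/\tau_2$, invert both variables, and use $\vartheta(1/\lambda)=\sqrt\lambda\,\vartheta(\lambda)$. The result is minus the integral (\ref{half}), taken over the complementary region $\lambda\mu<\tau_2^2$. Hence the left side of (\ref{defect}) is the integral of $\frac14E\,\vartheta\,\vartheta$ over the whole quadrant.

Now $\int_0^\infty d\lambda\,\vartheta(\lambda)e^{-\pi\lambda x^2}=x^{-1}\coth\pi x$, and $2\lambda\p_\lambda$ acts on $e^{-\pi\lambda x^2}$ as $x\p_x$. The integral over the quadrant therefore equals,
\begin{equation}
\frac\pi2\int_{\RR^2}dx\,dy\;f(x,y)\,(y\p_y-x\p_x)\big(\coth\pi x\,\coth\pi y\big)
\end{equation}
It converges absolutely because $f=O(|xy|)$, and the antisymmetry of $f$ turns it into (\ref{defect}).

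For a general point $\tau_0\in\HH$ and $(\chi,\Psi_{\tau_0})=0$, we consider the family,
\begin{equation}
\chi_\tau=(\overline{\Psi_{\tau_0}},\Psi_\tau)\,\chi-(\chi,\Psi_\tau)\,\overline{\Psi_{\tau_0}}
\end{equation}
which satisfies $(\chi_\tau,\Psi_\tau)=0$ for all $\tau$. Both sides of (\ref{defect}) for the pair $\chi_\tau,\Psi_\tau$ are holomorphic in $\tau$, by Proposition \ref{p1}. They agree on the imaginary axis, hence at $\tau_0$. There $\chi_\tau$ is a non-zero multiple of $\chi$, which proves the Lemma.

\subsection{Proof of Theorem \ref{t2}}

Let $\psi=\Psi_\tau$ and $\psi^*(a)=\overline{\psi(\bar a)}$. Proposition \ref{p1} allows us to shift $a\to a+\frac i2e_l$ in the terms of (\ref{IT}) which contain $\Phi_\tau$. We find,
\begin{equation}
\cI_{T,N}(\tau)=2\,\Re(\chi,\Phi_\tau\psi)+\cI_{\rm eq}\hskip 0.6in
\chi(a)=\frac1\cN\sum_{l=1}^N\psi^*(a+ie_l)-\frac{\psi^*(a)}{(\psi^*,\psi)}
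\end{equation}
where $\cI_{\rm eq}$ is the contribution of the terms $\pi^2/\cosh^2\pi a_{lj}$. The same shift shows that $(\chi,\psi)=0$.

Under $\chi\to\check\chi$ the shift by $ie_l$ becomes multiplication by $e^{2\pi a_l}$, and $\psi^*$ becomes the complex conjugate of $\hat\psi$. It follows that $\check\chi\hat\psi$ is $W/\langle W\rangle-1$ times the normalized weight, both at coupling $-1/\tau$. Thus $2\,\Re(\check\chi,\Phi_{-1/\tau}\hat\psi)=\cI_{W,N}(-1/\tau)$. By Lemma \ref{l3} it remains to prove,
\begin{equation}
\label{todo}
\pi^2\int_{\RR^2}dx\,dy\;2\,\Re f(x,y)\,\frac{x\,\coth\pi y}{\sinh^2\pi x}=-\cI_{\rm eq}
\end{equation}

The last term of $\chi$ gives a Hermitian contribution to $F(r,r')$. So does each term with $l\geq3$, as one sees by shifting $a_l$ by $-i/2$. These terms do not contribute to $\Re f$. To treat $l=1,2$ we introduce,
\begin{equation}
G(r,r')=\binom N2\int dA\,da'\;\psi^*(A+\tfrac i4,r,a')\,\psi(A-\tfrac i4,r',a')
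\end{equation}
This function is entire, odd in each argument, Hermitian for real arguments, and rapidly decreasing in horizontal strips. Therefore,
\begin{equation}
\cG(x,y)=\tfrac12\big(G(x-y,x+y)+G(x+y,x-y)\big)
\end{equation}
is even in $x$ and in $y$, and vanishes for $x=y$. The terms $l=1,2$ contribute $\big(G(r+i,r')+G(r-i,r')\big)/\cN$ to $F$. With $\nabla\varphi(x)=\varphi(x+\frac i2)-\varphi(x-\frac i2)$, this gives,
\begin{equation}
\label{Ref}
2\,\Re f(x,y)=-\frac1\cN\,\nabla_x\nabla_y\,\cG(x,y)
\end{equation}
In $\cI_{\rm eq}$ all unordered pairs $\{l,j\}$ contribute equally. The two orderings of $\{1,2\}$ give $G(x\pm\frac i2,x\mp\frac i2)$ with $x=a_{12}$, so that,
\begin{equation}
\label{Ieq}
\cI_{\rm eq}=\frac{2\pi^2}\cN\int_\RR dx\,\frac{\cG(x,\frac i2)}{\cosh^2\pi x}
\end{equation}
For an even entire function $\varphi$ which decreases rapidly in horizontal strips we have,
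\begin{equation}
\int_\RR dy\,\nabla\varphi(y)\coth\pi y=-2i\,\varphi(\tfrac i2)
\hskip 0.4in
\int_\RR dx\,\frac{x\,\nabla\varphi(x)}{\sinh^2\pi x}=i\int_\RR dx\,\frac{\varphi(x)}{\cosh^2\pi x}-\frac{2i}\pi\,\varphi(\tfrac i2)
\end{equation}
To see this, write each integral as a difference of principal values along $\RR\pm\frac i2$ and move both contours to $\RR$, which picks up half of the residues at $\pm\frac i2$. We apply the two formulas in turn to (\ref{Ref}). Since $\cG(\frac i2,\frac i2)=0$, the left side of (\ref{todo}) is minus the expression (\ref{Ieq}). This proves the first equality of Theorem \ref{t2}. The second follows from Theorem \ref{t1} and (\ref{cov}).

\section{The large $N$ expansion}
\label{sec:6}

Theorem \ref{t3} follows from the fact that the kernel is a polynomial in $\lambda,\mu$ at each order in $N^{-1/2}$. In this section $\kappa$ is fixed, $\delta=1/100$, and $c$ denotes positive constants independent of $N$.

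\begin{lem}\label{l4}
The normalized kernel has the following properties as $N\to\infty$.
\begin{description}
\item (a) $N\cC_N/L_N=O(N^c)$, uniformly for $\lambda,\mu>0$.
\item (b) There are polynomials $Q_j(\lambda,\mu)$ with coefficients in $\QQ[\kappa,\kappa^{-1}]$, and for each $b>0$ an integer $j_0$, such that uniformly for $\lambda,\mu\in[N^{-\delta},N^\delta]$,
\begin{equation}
\label{Cexp}
\frac{N\,\cC_N(\lambda,\mu)}{L_N(\kappa)}=\frac1{\sqrt\pi}\sum_{j=2}^{j_0}\frac{Q_j(\lambda,\mu)}{N^{j/2}}+O(N^{-b})
\hskip 0.6in Q_2=\frac{3\kappa}8(\lambda-\mu)
\end{equation}
\end{description}
\end{lem}

\subsection{Proof of Lemma \ref{l4}}

The generating function of the Laguerre polynomials gives,
\begin{equation}
\label{Lint}
e^{\kappa^2/2}L_N(\kappa)=\frac14\int\frac{d\sigma}{2\pi i}\,\frac{\omega_N(\sigma)}{\sigma^2}
\hskip 0.6in\omega_N(\sigma)=\Big(\frac{1+2\sigma}{1-2\sigma}\Big)^Ne^{\kappa^2/(4\sigma)}
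\end{equation}
along the line $\sigma=\sigma_0+it$, where $\sigma_0=\kappa/(4\sqrt N)$. On this line the first factor of $\omega_N$ is $O(e^{\kappa\sqrt N})$, and the second makes the range $|t|>N^{-3/4+2\delta}$ negligible. On the remaining segment we put $t=\sigma_0N^{-1/4}s$. Then $\omega_N$ is $e^{2\kappa\sqrt N-\kappa s^2}$ times a series in $N^{-1/4}$ whose odd terms are odd in $s$. For each integer $k$, the integral over the segment thus has the expansion,
\begin{equation}
\label{saddle}
\int\frac{d\sigma}{2\pi i}\,\sigma^k\omega_N(\sigma)\ \sim\ \frac{\sigma_0^{k+1}e^{2\kappa\sqrt N}}{2\sqrt{\pi\kappa}\,N^{1/4}}\Big(1+\sum_{j=1}^\infty\frac{r_{k,j}}{N^{j/2}}\Big)
\hskip 0.5in r_{k,j}\in\QQ[\kappa,\kappa^{-1}]
\end{equation}
In particular $\langle W\rangle$ has the exact order $N^{-3/4}e^{2\kappa\sqrt N}$.

To prove part (a), we apply the Cauchy--Schwarz inequality to (\ref{FCE}) for the pair (\ref{chiW}),
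\begin{equation}
\sup|C|\leq cN^2\,\big\|(1+|a|^2)^2\chi\big\|_{L^2}\,\big\|(1+|a|^2)^2\psi\big\|_{L^2}
\end{equation}
By convexity $\langle W^4\rangle$ is at most the value of $\langle W\rangle$ at $4\kappa$, so that $\langle W^4\rangle/\langle W\rangle^4=O(N^c)$. The variable $|a|^2$ has a Gamma distribution of shape $N^2/2$, so its moments are also $O(N^c)$. A second use of Cauchy--Schwarz, together with Lemma \ref{l2}, proves (a).

To prove part (b), we note that $\Re h\geq0$ when $\Re\theta_1>0$ and $\Re\theta_2\geq0$. By (\ref{sh}), the integrand of (\ref{U}) is holomorphic there except at $\theta_i=1$. It is $O(|\theta_1|^{-3})$ for fixed $\theta_2$, and its residue at $\theta_1=1$ is $O(|\theta_2|^{-2})$. The residues may thus be replaced by integrals over the lines $\theta_2=iw$ and $\sigma=\sigma_0+it$. On these lines,
\begin{equation}
D_1=(\lambda+2iw)\Big(\sigma+\frac{w^2}{\lambda+2iw}\Big)\hskip 0.5in
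D_2=(1+2i\mu w)\Big(\sigma+\frac{\mu w^2}{1+2i\mu w}\Big)
\end{equation}
The last factor in each is a translate of $\sigma$ with real part at least $\sigma_0$. Integrating first over $t$ shows that the integral of $|\theta_2||D_1D_2|^{-3/2}$ is $O(N^c)$.

The product of $N$-th powers in (\ref{U}) is $O(e^{\kappa\sqrt N})$, and the second term in the exponent is $O(1/\mu)=O(N^\delta)$. The first term is $\frac14\kappa^2\big(\sigma+w^2/(\lambda+2iw)\big)^{-1}$, and its real part is at most $\kappa\sqrt N-cN^{3\delta}$ outside the box,
\begin{equation}
\label{box}
|w|\leq N^{-1/2+2\delta}\hskip 0.8in|t|\leq N^{-3/4+2\delta}
\end{equation}
Indeed, if the first inequality fails, the real part of $w^2/(\lambda+2iw)$ is at least $\frac12N^{-1+3\delta}$. If it holds, this quantity is $O(N^{-1+5\delta})$, and the bound follows from the size of $t$. Up to an error which is $O(e^{-cN^{3\delta}})$ relative to (\ref{Lint}), we may therefore restrict to the box.

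In terms of $\zeta=\theta_2/\sigma$ we have $h=\sigma\zeta(2-\zeta)$. Writing the exponent as in (\ref{three}), the contribution of the box to $U_N$ is,
\begin{gather}
\label{Ubox}
2\int\frac{d\sigma}{2\pi i}\,\frac{\omega_N(\sigma)}\sigma\int\frac{d\zeta}{2\pi i}\;\frac{\zeta\,e^{\kappa^2\zeta^2/(4(\lambda+h))}}{(\lambda+h)^{3/2}}\;\Omega(h)
\\
\Omega(h)=\frac{e^{\kappa^2h/(4(1+\mu h))}}{(1+\mu h)^{3/2}}\Big(1+\frac{\sigma h}{1+2\sigma}\Big)^N\Big(1+\frac{\sigma h}{1-2\sigma}\Big)^{-N}
\nonumber
\end{gather}
In the box $\zeta=O(N^{2\delta})$, $h=O(N^{-1/2+4\delta})$, and $\zeta$ lies on a line which tends to the imaginary axis. Regard $h$ as an independent variable. In the disc $|h|\leq N^{-6\delta}$ the inner integrand is holomorphic, and is bounded by a constant times its modulus at $h=0$. Each further order of its Taylor series in $h$ thus reduces the remainder by a factor $N^{-1/2+10\delta}$.

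In each term of this series we restore $h=\sigma\zeta(2-\zeta)$. We extend the $\zeta$-integral to the whole line, at negligible cost, and rotate it to $i\RR$. The terms are then evaluated by the identities,
\begin{gather}
\frac{\zeta\,e^{\kappa^2\zeta^2/(4(\lambda+h))}}{(\lambda+h)^{3/2}}=\frac2{\sqrt\pi\,\kappa}\int_\RR dx\;x\,e^{\kappa\zeta x-(\lambda+h)x^2}
\nonumber\\
\int_{i\RR}\frac{d\zeta}{2\pi i}\;\zeta^k\int_\RR dx\;\varphi(x)\,e^{\kappa\zeta x}=\frac{(-1)^k\varphi^{(k)}(0)}{\kappa^{k+1}}
\end{gather}
The second is Fourier inversion, and is used for $\varphi=x^{2l+1}e^{-\lambda x^2}$, whose derivatives at the origin are polynomials in $\lambda$. The Taylor coefficients of $\Omega$ are polynomials in $\mu$, $\kappa^2$ and $N\sigma^2$, whose coefficients are rational functions of $\sigma$ over $\QQ$, regular at zero.

Hence the inner integral in (\ref{Ubox}) is $\pi^{-1/2}$ times an asymptotic series in $\sigma$ with coefficients in $\QQ[\kappa,\kappa^{-1},\lambda,\mu,N\sigma^2]$. The constant term vanishes. The linear term is $6\sigma\mu/(\sqrt\pi\kappa^3)$, plus a part independent of $\lambda,\mu$ which cancels in (\ref{CN}). Integrating over $\sigma$ with (\ref{saddle}) and dividing by (\ref{Lint}) gives (\ref{Cexp}). The leading term is $6\sigma_0^2(\lambda-\mu)/(\sqrt\pi\kappa)$, which gives the stated value of $Q_2$.

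\subsection{Proof of Theorem \ref{t3}}

The non-constant Fourier modes are the terms with $uv\neq0$ in (\ref{Four2}). We integrate by parts, so that $\mu\p_\mu-\lambda\p_\lambda$ acts on the exponential. There is no boundary term, since this vector field is tangent to $\lambda\mu=1$. On the region $\lambda\mu>1$, the resulting sum over $u,v$ is $O(e^{-c(\lambda+\mu)})$.

By Lemma \ref{l4}(a), the part of the region where $\max(\lambda,\mu)>N^\delta$ contributes less than any power of $N$. In the rest of the region Lemma \ref{l4}(b) applies. Extending the integrals of the $Q_j$ back to the whole region, we obtain the asymptotic expansion with coefficients,
\begin{equation}
\cI_j(\tau)=\frac4\kappa\sum_{u,v=1}^\infty\cos(2\pi uv\tau_1)\int_{\lambda\mu>1}d\lambda\,d\mu\;e^{-\pi\tau_2(\lambda u^2+\mu v^2)}\,(\mu\p_\mu-\lambda\p_\lambda)\,Q_j
\end{equation}
For each monomial of $Q_j$, the integral over $\mu>1/\lambda$ is $e^{-\pi\tau_2v^2/\lambda}$ times a rational combination of terms $\lambda^{-r-1}(\pi\tau_2v^2)^{-\ell}$, with $r\in\ZZ$ and $\ell\geq1$. The remaining integral is,
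\begin{equation}
\int_0^\infty\frac{d\lambda}{\lambda^{r+1}}\,e^{-\pi\tau_2(\lambda u^2+v^2/\lambda)}=2\Big(\frac uv\Big)^rK_r(2\pi uv\tau_2)
\end{equation}
so that $\cI_j$ is a combination of the $\cF_{r,\ell}$ of the required kind. For $j=2$ we have $(\mu\p_\mu-\lambda\p_\lambda)Q_2=-\frac38\kappa(\lambda+\mu)$. The two monomials contribute equally, and we find,
\begin{equation}
\cI_2(\tau)=-\frac6{\pi\tau_2}\sum_{k=1}^\infty\cos(2\pi k\tau_1)\,K_2(2\pi k\tau_2)\sum_{d|k}\frac1{d^2}=-6\,\cF_{-2,1}(\tau)
\end{equation}
This establishes Theorem \ref{t3}.

\end{document}
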